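\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{On Courant Algebroids and Doubles of Lie Bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To two Dirac structures of a Courant algebroid we attach a class in the odd complex $K$-theory of the base. Over a compact base, this class vanishes if and only if the pair is the restriction of a Manin triple to a transversal submanifold. In particular, it decides which compact Dirac manifolds are induced from Poisson manifolds. We show that every Courant algebroid with a Dirac structure becomes the double of a Lie bialgebroid after pullback to a vector bundle. We also show that every Courant algebroid is a reduction of the standard Courant algebroid of a Euclidean space. No assumption is made on the rank of the anchor.
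\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Liu, Weinstein and Xu \cite{LWX} abstracted the notion of Courant algebroid from two constructions: Courant's bracket on $\TT M=TM\oplus T^*M$ \cite{Courant}, and the double $A\oplus A^*$ of a Lie bialgebroid. They proved that a Courant algebroid is a double exactly when it is the direct sum of two Dirac structures. Such a decomposition is called a Manin triple.

Many Courant algebroids found since then are not given in either form. \v{S}evera \cite{Severa} classified the exact ones by a class of degree $3$. Chen, Sti\'enon and Xu \cite{CSX} constructed and classified all those whose anchor has constant rank. One would like to know how much more general the axioms are than the two constructions which suggested them. This paper addresses that question for arbitrary anchors.

A Courant algebroid with a Dirac structure need not be a double. The quadratic Lie algebra $\mathfrak{su}(2)\oplus\overline{\mathfrak{su}(2)}$ is an example. However, the dynamical $r$-matrix of Alekseev and Meinrenken \cite{AM1}, interpreted as in \cite{LX}, makes its product with $\TT U$ a double, where $U$ is a neighborhood of $0$ in $\mathfrak{su}(2)$. One should therefore allow the base to grow.

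Suppose that $M$ is a submanifold of the base of a Manin triple, transverse to the anchors of both halves. Then $M$ inherits a Courant algebroid $E$ and two Dirac structures $L_0,L_1$, which in general meet in subspaces of varying dimension. Neighborhoods of transversals in a given structure are studied in \cite{BBLM}. We ask the converse question: which triples $(E,L_0,L_1)$ arise in this way? A closely related question is which Dirac manifolds $(M,L)$ are transversal submanifolds of Poisson manifolds. When $L\cap TM$ has constant rank, an embedding was constructed by Cattaneo and Zambon \cite{CZ}, extending a theorem of Gotay \cite{Gotay}.

There is an obstruction. The relative position of $L_0$ and $L_1$ is described by an orthogonal automorphism of a Euclidean vector bundle. Its complexification defines a class $m(L_0,L_1)\in K^{-1}(M)$. We prove that there is no other obstruction.

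\begin{thm*}
Let $E$ be a Courant algebroid over a manifold $M$.
\begin{enumerate}
\item Assume that $M$ is compact. Two Dirac structures $L_0,L_1\subset E$ are the restriction of a Manin triple if and only if $m(L_0,L_1)=0$.
\item A compact Dirac manifold $(M,L)$ is a transversal submanifold of a Poisson manifold if and only if $m(TM,L)=0$. The same holds with a background $3$-form.
\item If $E$ has a Dirac structure $L$, then the pullback of $E$ to the total space of $L^*$ is the double of a Lie bialgebroid, one half of which is the pullback of $L$.
\item $E$ is a reduction of $\TT\RR^n$ for some $n$. If $E$ has a Dirac structure, the reduction can be chosen coisotropic.
\end{enumerate}
\end{thm*}

The first statement may be pictured as an ``exact sequence'':
\begin{center}
\fbox{\begin{minipage}{42mm}Manin triples having $M$ as a transversal\end{minipage}}
$\longrightarrow$
\fbox{\begin{minipage}{48mm}Courant algebroids over $M$ with two Dirac structures\end{minipage}}
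$\xrightarrow{\ m\ }$
\fbox{$K^{-1}(M)$}.
\end{center}
The obstruction is already nonzero for a Dirac structure on $S^2\times S^1$ (Example~\ref{ex:sphere}). In the language of \cite{Roy}, statement (3) says that every Lie quasi-bialgebroid can be twisted into a Lie bialgebroid once dynamical variables are added. Statement (4) was known in special cases. For instance, transitive Courant algebroids associated with principal bundles are reductions of exact ones \cite{Severa,BCG,BH}. It is an analogue of the theorem of Gotay and Tuynman \cite{GT} on symplectic manifolds.

Three earlier ideas enter the proofs. We flow along a tautological section, as Crainic, Frejlich and M\u{a}rcu\c{t} \cite{CM,FM} do to construct symplectic and presymplectic realizations. We encode Lagrangian subbundles by orthogonal maps, following \cite{Courant,ABM}; Alekseev and Meinrenken \cite{AM2} used this encoding to attach a Dixmier--Douady class to a Dirac structure. Finally, our linear algebra is an orthogonal counterpart of the theorem of Giroux and Latour \cite{Giroux,Latour} on generating functions of Lagrangian immersions.

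The Manin triples we construct live on an enlargement of $M$. We do not determine which Courant algebroids are doubles over their own base.

\section{Preliminaries}

\subsection{Courant algebroids and flows}

A Courant algebroid is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, an anchor $\rho:E\to TM$ and a bilinear bracket $\circ$ on $\Gamma(E)$ such that
\begin{gather*}
e_1\circ(e_2\circ e_3)=(e_1\circ e_2)\circ e_3+e_2\circ(e_1\circ e_3),\\
\rho(e_1)\ip{e_2}{e_3}=\ip{e_1\circ e_2}{e_3}+\ip{e_2}{e_1\circ e_3},\\
e_1\circ e_2+e_2\circ e_1=\DD\ip{e_1}{e_2}.
\end{gather*}
Here $E^*$ is identified with $E$, and $\DD f=\rho^*df$. It follows that $\rho$ preserves brackets, that $\rho\rho^*=0$, and that
\begin{equation}\label{leibniz}
\begin{split}
e_1\circ(fe_2)&=f\,e_1\circ e_2+(\rho(e_1)f)\,e_2,\\
(fe_1)\circ e_2&=f\,e_1\circ e_2-(\rho(e_2)f)\,e_1+\ip{e_1}{e_2}\,\DD f .
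\end{split}
\end{equation}
The pairing on $\TT M$ is $\ip{X+\xi}{Y+\zeta}=\xi(Y)+\zeta(X)$. We write $\TT_HM$ when the bracket is twisted by a closed $3$-form $H$, and $\overline E$ for $E$ with the opposite pairing. A subbundle $L$ is \textbf{Lagrangian} if $L^\perp=L$. It is a \textbf{Dirac structure} if, in addition, $\Gamma(L)$ is closed under the bracket.

For $\sigma\in\Gamma(E)$, the operator $\sigma\circ$ is a derivation of the pairing and of the bracket. It therefore generates local automorphisms $\phi_t$ of $E$, which cover the flow of $\rho(\sigma)$ and satisfy $\frac{d}{dt}\phi_t^*e=\phi_t^*(\sigma\circ e)$. We call $\phi_t$ the \textbf{flow} of $\sigma$. Time-dependent sections have flows as well. The flow of a section of a Dirac structure preserves that Dirac structure.

\begin{lem}\label{lem:flow}
Let $\sigma=\sum a^\alpha s_\alpha$, where the $s_\alpha$ are sections and the $a^\alpha$ are functions vanishing at $x$. Then $\phi_1$ is defined near $x$, fixes $x$, and acts on $E_x$ as $\exp N$, where
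\[ N(e)=\sum_\alpha\big((\rho(e)a^\alpha)\,s_\alpha-\ip{s_\alpha}{e}\,\DD a^\alpha\big). \]
\end{lem}

\begin{proof}
The vector field $\rho(\sigma)$ vanishes at $x$. By \eqref{leibniz}, $(\sigma\circ e)(x)=-N(e(x))$. Hence $\frac{d}{dt}\phi_t^{-1}=-\phi_t^{-1}N$ on $E_x$.
\end{proof}

\subsection{Pullbacks and extensions}\label{sec:pull}

We recall the pullback construction of \cite{LBM}. Let $f:M'\to M$ be transverse to $\rho$. The subbundle
\[ C=\{(e,X+\xi)\in f^*E\oplus\TT M'\mid \rho(e)=f_*X\} \]
is coisotropic, and $f^!E=C/C^\perp$ is a Courant algebroid over $M'$ with anchor $X$. If $L$ is Lagrangian and $f$ is transverse to $\rho(L)$, the pairs $(\ell,X)\in C$ with $\ell\in L$ form a Lagrangian subbundle $f^!L\subset f^!E$. It is a Dirac structure if $L$ is. Pullbacks are compatible with composition of maps. Moreover, $f^!\TT_HM=\TT_{f^*H}M'$ and $f^!TM=TM'$.

We need two special cases.

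First, let $i:M\to\hat M$ be a submanifold transverse to the anchor of a Courant algebroid $\hat E$. Put $Z=\rho^*(TM^\circ)$, where $TM^\circ$ is the conormal bundle. Then $Z$ is isotropic and $i^!\hat E=Z^\perp/Z$. The submanifold is transverse to $\rho(A)$, for $A$ Lagrangian, exactly when $A\cap Z=0$. In that case $i^!A$ is the image of $A\cap Z^\perp$.

Second, let $p:V\to M$ be a vector bundle, and put
\[ E_V=E\oplus V\oplus V^* \]
with the obvious pairing. A linear connection on $V$ gives an isometry
\begin{equation}\label{split}
p^!E\cong p^*E_V,\qquad\text{under which}\quad p^!L\cong p^*(L\oplus V).
\end{equation}
The anchor of $(e,v,\xi)$ is the horizontal lift of $\rho(e)$ plus the vertical vector $v$. Along the zero section, this isometry does not depend on the connection, and $Z=V^*$.

\begin{defn}
Let $L_0,L_1\subset E$ be Lagrangian subbundles. An \textbf{extension} of $(E,L_0,L_1)$ is a Courant algebroid $\hat E$ over a manifold $\hat M\supset M$, with Lagrangian subbundles $A_0,A_1$, such that:
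\begin{enumerate}
\item $\hat E=A_0\oplus A_1$;
\item $M$ is transverse to $\rho(A_0)$ and to $\rho(A_1)$, and $i^!(\hat E,A_0,A_1)\cong(E,L_0,L_1)$;
\item $A_j$ is a Dirac structure whenever $L_j$ is.
\end{enumerate}
\end{defn}

Thus an extension of a pair of Dirac structures is a Manin triple which restricts to the pair.

\subsection{An odd characteristic class}\label{sec:class}

Let $M$ be compact. Recall that $KO^{-1}(M)=[M,O]$ and $K^{-1}(M)=[M,U]$. An orthogonal automorphism $a$ of a Euclidean bundle $F$ defines a class $[F,a]\in KO^{-1}(M)$, which is additive under direct sums. We use two standard facts \cite{Atiyah,Karoubi}.
\begin{itemize}
\item[(K1)] $[F,a]=[F,a']$ if and only if $a\oplus1$ and $a'\oplus1$ are homotopic on $F\oplus F'$ for some bundle $F'$.
\item[(K2)] The Bott sequence $KO^0(M)\xrightarrow{\eta}KO^{-1}(M)\xrightarrow{c}K^{-1}(M)$ is exact. Here $c$ is complexification, $\eta[F]=[F,-1]$, and $2\eta=0$.
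\end{itemize}

Choose an orthogonal decomposition $E=E_+\oplus E_-$ into positive and negative definite subbundles. A Lagrangian subbundle $L_j$ is the graph of an anti-isometry $a_j:E_+\to E_-$. Thus $a=a_0^{-1}a_1$ is an orthogonal automorphism of $E_+$, and $L_0\cap L_1\cong\ker(a-1)$.

\begin{defn}
The \textbf{characteristic class} of the pair $(L_0,L_1)$ is
\[ m(L_0,L_1)=c\,[E_+,a]\in K^{-1}(M). \]
\end{defn}

The possible decompositions form a contractible space, so $m$ does not depend on the one chosen. It is additive under direct sums and invariant under homotopies of $L_0$ and $L_1$. Also, $m(L,L)=0$.

\begin{thm}\label{thm:main}
Let $L_0,L_1$ be Lagrangian subbundles of a Courant algebroid $E$ over a compact manifold $M$. Then $(E,L_0,L_1)$ has an extension if and only if $m(L_0,L_1)=0$. In that case one can take $\hat E=P^!E$ and $A_0=P^!L_0$, for a submersion $P:\hat M\to M$ which is the identity on $M$.
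\end{thm}

The Dirac structures of $\TT_HM$ complementary to $TM$ are the graphs of the $H$-twisted Poisson structures \cite{SW}. For $H=0$ they are the graphs of ordinary Poisson structures.

\begin{cor}\label{cor:poisson}
Let $L\subset\TT_HM$ be a Dirac structure on a compact manifold. The following are equivalent.
\begin{enumerate}
\item $m(TM,L)=0$.
\item $M$ embeds, transversally to the leaves, in a manifold with an $\hat H$-twisted Poisson structure, in such a way that $\hat H$ restricts to $H$ and the induced Dirac structure is $L$.
\end{enumerate}
If $H=0$, one can take $\hat H=0$.
\end{cor}

For $L_0=L_1$ there is no obstruction, compactness is not needed, and there is a preferred extension.

\begin{thm}\label{thm:double}
Let $L$ be a Dirac structure of a Courant algebroid $E$, and let $p:L^*\to M$ be the projection. Then $p^!L$ has a complementary Dirac structure in $p^!E$. Hence $p^!E$ is the double of a Lie bialgebroid. Up to isomorphism, the germ along $M$ of the Manin triple constructed in the proof depends only on $(E,L)$.
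\end{thm}

These results are proved in Section~\ref{sec:proofs}.

\subsection{Reductions}

Let $S\subset\RR^n$ be a submanifold, $\pi:S\to M$ a surjective submersion, and $C\subset\TT\RR^n|_S$ a subbundle with $\rho(C)\subset TS$. Let $q:C\to E$ be a fiberwise surjective bundle map covering $\pi$. A section $s$ of $\TT\RR^n$, defined near $S$, \textbf{lifts} $e\in\Gamma(E)$ if $s|_S$ lies in $C$ and $q(s(z))=e(\pi(z))$ for all $z\in S$. Every section of $E$ has a lift.

\begin{defn}
These data present $E$ as a \textbf{reduction} of $\TT\RR^n$ if $q$ preserves the pairings, $\rho\, q=\pi_*\rho$, and $s_1\circ s_2$ lifts $e_1\circ e_2$ whenever $s_1,s_2$ lift $e_1,e_2$. The reduction is \textbf{coisotropic} if $C^\perp\subset C$.
\end{defn}

In this situation $\pi^*E\cong C/(C\cap C^\perp)$, and the bracket of $E$ is computed by Courant's bracket on $\RR^n$.

\begin{thm}\label{thm:reduction}
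Every Courant algebroid is a reduction of $\TT\RR^n$ for some $n$. Every Courant algebroid with a Dirac structure is a coisotropic reduction of $\TT\RR^n$ for some $n$.
\end{thm}

A coisotropic reduction has split signature, so the second statement needs some hypothesis. The proof is given in Section~\ref{sec:red}.

\section{Standard structures}

\subsection{Standard extensions}

A \textbf{linear datum} on $E$ is a triple $\delta=(V,\eps,\omega)$, consisting of a vector bundle $V\to M$, a bundle map $\eps:V\to E$, and a skew-symmetric bundle map $\omega:V\to V^*$. It defines a skew-symmetric endomorphism of $E_V$ by
\[ N_\delta(e,v,\xi)=(\eps v,\,0,\,\omega v-\eps^*e). \]
Since $N_\delta^3=0$, the orthogonal automorphism $u_\delta=\exp N_\delta$ is
\begin{equation}\label{udelta}
u_\delta(e,v,\xi)=\big(e+\eps v,\ v,\ \xi+\omega v-\eps^*e-\tfrac12\eps^*\eps v\big).
\end{equation}

\begin{defn}
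The datum $\delta$ \textbf{separates} $(L_0,L_1)$ if
\[ (L_0\oplus V)\cap u_\delta(L_1\oplus V)=0. \]
The pair $(L_0,L_1)$ is \textbf{separable} if such a datum exists.
\end{defn}

This notion involves only the pairing of $E$. Nevertheless, it is enough to produce an extension.

\begin{prop}\label{prop:standard}
Suppose that $\delta=(V,\eps,\omega)$ separates $(L_0,L_1)$, and let $p:V\to M$ be the projection. Then $(E,L_0,L_1)$ has an extension on a neighborhood of the zero section of $V$, with $\hat E=p^!E$ and $A_0=p^!L_0$.
\end{prop}

\begin{proof}
Choose a connection on $V$. Using \eqref{split}, define a section of $p^!E$ by
\[ \sigma(v)=(\eps v,\,0,\,\tfrac12\omega v),\qquad v\in V. \]
It vanishes along $M$, so its time-one flow $\phi$ is an isomorphism between the restrictions of $p^!E$ to two neighborhoods of $M$.

Let $v_\alpha$ be a local frame of $V$ and $a^\alpha$ the corresponding fiber coordinates. Then $\sigma=\sum a^\alpha s_\alpha$ with $s_\alpha=(\eps v_\alpha,0,\frac12\omega v_\alpha)$. Along $M$, we have $\rho(e,v,\xi)a^\alpha=a^\alpha(v)$, and the $\DD a^\alpha$ form the dual frame of $V^*$. The endomorphism of Lemma~\ref{lem:flow} is therefore
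\[ (e,v,\xi)\mapsto\big(\eps v,\,0,\,\tfrac12\omega v-\eps^*e-\tfrac12\omega^*v\big)=N_\delta(e,v,\xi). \]
Hence $\phi=u_\delta$ along $M$.

Put $A_0=p^!L_0$ and $A_1=\phi(p^!L_1)$. As $\phi$ is an automorphism, each $A_j$ is a Dirac structure if $L_j$ is. Along $M$, these subbundles are $L_0\oplus V$ and $u_\delta(L_1\oplus V)$. They are thus complementary along $M$, and hence near $M$.

Finally, $u_\delta$ is the identity on $Z=V^*$ and induces the identity on $Z^\perp/Z=E$. So $A_j\cap Z=0$ and $i^!A_j=L_j$ for $j=0,1$.
\end{proof}

We call this the \textbf{standard extension} determined by $\delta$.

\subsection{Composition of linear data}

Let $\delta=(V,\eps,\omega)$ and $\delta'=(V',\eps',\omega')$ be linear data. Extend $u_\delta$ and $u_{\delta'}$ to $E_{V\oplus V'}$ by the identity. Formula \eqref{udelta} gives $u_{\delta'}u_\delta=u_{\delta''}$, where $\delta''=(V\oplus V',\eps+\eps',\omega'')$ and
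\[ \omega''(v,v')=\big(\omega v+\tfrac12\eps^*\eps'v',\ \omega'v'-\tfrac12\eps'^*\eps v\big). \]

\begin{lem}\label{lem:cayley}
Let $g$ be an orthogonal automorphism of the bundle $E$ such that $g+1$ is invertible. If $(L_0,gL_1)$ is separable, then so is $(L_0,L_1)$.
\end{lem}

\begin{proof}
The Cayley transform $b=2(g-1)(g+1)^{-1}$ is skew-symmetric. Take $V=E\oplus E$, identified with $V^*$ by the pairing, and define $\delta$ by
\[ \eps(x,y)=x,\qquad \omega(x,y)=(y,\,by-x). \]
The $E$-component of $u_\delta(e,(x,y),0)$ is $e'=e+x$, and its $V^*$-component is
\[ (y-e-\tfrac12x,\ by-x). \]
The latter vanishes exactly when $y=\frac12(e+e')$ and $e'-e=\frac12b(e+e')$. By the definition of $b$, this means
\begin{equation}\label{cayley}
e'=ge,\qquad x=ge-e,\qquad y=\tfrac12(e+ge).
\end{equation}

Let $\delta'$ separate $(L_0,gL_1)$. We claim that $\delta''$ separates $(L_0,L_1)$. Suppose that $u_{\delta'}u_\delta$ sends $(\ell,v,v')\in L_1\oplus V\oplus V'$ into $L_0\oplus V\oplus V'$. The map $u_{\delta'}$ does not change $V^*$-components, so the $V^*$-component of $u_\delta(\ell,v,0)$ is zero. By \eqref{cayley}, its $E$-component is $g\ell$. Thus $u_{\delta'}(g\ell,v',0)\in L_0\oplus V'$, which forces $\ell=0$ and $v'=0$. Applying \eqref{cayley} again gives $v=0$.
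\end{proof}

\begin{prop}\label{prop:homotopy}
Let $M$ be compact. Suppose that $g_t$, $0\le t\le1$, is a path of orthogonal automorphisms of $E$ with $g_0=1$ and $L_0\cap g_1L_1=0$. Then $(L_0,L_1)$ is separable.
\end{prop}

\begin{proof}
The pair $(L_0,g_1L_1)$ is separated by the datum with $V=0$. By compactness, there is a subdivision $0=t_0<\dots<t_k=1$ such that every $g_{t_j}g_{t_{j-1}}^{-1}+1$ is invertible. By Lemma~\ref{lem:cayley} and descending induction on $j$, every pair $(L_0,g_{t_j}L_1)$ is separable.
\end{proof}

\subsection{Isomorphic standard extensions}

\begin{prop}\label{prop:moser}
Let $L_0,L_1$ be Dirac structures, and let $\delta_\lambda$, $0\le\lambda\le1$, be a smooth path of separating data on a fixed bundle $V$. Then the standard extensions determined by $\delta_0$ and $\delta_1$ are isomorphic near $M$, whichever connections are used.
\end{prop}

\begin{proof}
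Join the two connections by a segment. We obtain sections $\sigma_\lambda$ vanishing on $M$, with flows $\phi_{\lambda,t}$. The Dirac structures $B_\lambda=\phi_{\lambda,1}(p^!L_1)$ are complementary to $A=p^!L_0$ on a common neighborhood of $M$. By variation of constants, $\chi_\lambda=\phi_{\lambda,1}\phi_{0,1}^{-1}$ is the flow of the $\lambda$-dependent section
\[ \tau_\lambda=\int_0^1(\phi_{\lambda,t})_*\,\partial_\lambda\sigma_\lambda\,dt, \]
which vanishes on $M$.

Write $\tau_\lambda=\tau'_\lambda+\tau''_\lambda$ with $\tau'_\lambda\in\Gamma(A)$ and $\tau''_\lambda\in\Gamma(B_\lambda)$. The flow $\psi_\lambda$ of $\tau'_\lambda$ fixes $M$ and preserves $A$. The path $\chi_\lambda^{-1}\psi_\lambda$ is the flow of $-\chi_\lambda^*\tau''_\lambda$. This is a section of $B_0$, so the path preserves $B_0$. Hence $\psi_1(B_0)=\chi_1(B_0)=B_1$, and $\psi_1$ is the required isomorphism.
\end{proof}

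\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Necessity rests on the following lemma.

\begin{lem}\label{lem:necessary}
Let $A_0,A_1$ be complementary Lagrangian subbundles of $\hat E$. Let $i:M\to\hat M$ be a compact submanifold transverse to $\rho(A_0)$ and $\rho(A_1)$. Then $m(i^!A_0,i^!A_1)=0$.
\end{lem}

\begin{proof}
We work with the bundles restricted to $M$. The automorphism $a$ of the pair $(A_0,A_1)$ does not have $1$ as an eigenvalue. Its complexification is therefore homotopic to the identity through unitary maps, and $m(A_0,A_1)=0$.

Put $E=i^!\hat E$. An isotropic complement to $Z^\perp$ gives a decomposition
\[ \hat E|_M=E\oplus Z^*\oplus Z. \]
For $t>0$, let $h_t$ be the isometry $(e,v,\xi)\mapsto(e,t^{-1}v,t\xi)$. Since $A_j\cap Z=0$, the projection $A_j\to Z^*$ is onto, with kernel $A_j\cap Z^\perp$. Choose a right inverse $v\mapsto(e(v),v,\xi(v))$. Then $h_tA_j$ is spanned by the vectors
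\[ (e,0,t\xi)\ \text{ for }(e,0,\xi)\in A_j\cap Z^\perp,\qquad (te(v),v,t^2\xi(v))\ \text{ for }v\in Z^*. \]
This family of subbundles extends smoothly to $t=0$, where its value is $i^!A_j\oplus Z^*$. Hence
\[ 0=m(A_0,A_1)=m(i^!A_0,i^!A_1)+m(Z^*,Z^*)=m(i^!A_0,i^!A_1).\qedhere \]
\end{proof}

Conversely, assume that $m(L_0,L_1)=0$, and keep the notation of Section~\ref{sec:class}.

By (K2), $[E_+,a]=\eta x$ for some $x\in KO^0(M)$. Write $x-[E_+]=[W_1]-[W_2]$ and put $W=W_1\oplus W_2$. Since $2\eta=0$,
\[ [E_+\oplus W,\,a\oplus1]=[E_+\oplus W,\,-1]. \]
By (K1), $a\oplus1\oplus1$ is homotopic to $(-1)\oplus(-1)\oplus1$ on $E_+\oplus W\oplus F$ for some bundle $F$. The same is then true with $F\oplus F$ in place of $F$. On $F\oplus F$, a rotation joins $1$ to $-1$. After replacing $W$ by $W\oplus F\oplus F$, we thus have a path $r_t$ of orthogonal automorphisms of $E_+\oplus W$ with
\[ r_0=a\oplus1,\qquad r_1=-1. \]

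A Euclidean metric on $W$ splits $W\oplus W^*$ into definite subbundles, each isomorphic to $W$. So $(E_W)_+=E_+\oplus W$, and the automorphism of the pair $(L_0\oplus W,L_1\oplus W)$ is $r_0$. Let $g_t$ act as $r_t^{-1}r_0$ on $(E_W)_+$ and as the identity on $(E_W)_-$. The automorphism of the pair $(L_0\oplus W,\ g_t(L_1\oplus W))$ is then $r_t$. For $t=1$, this pair is complementary. Proposition~\ref{prop:homotopy}, which uses only the pairing, provides a linear datum on $E_W$ separating $(L_0\oplus W,L_1\oplus W)$.

Let $p:W\to M$ be the projection. By \eqref{split}, the pullback of this datum separates $(p^!L_0,p^!L_1)$ in the Courant algebroid $p^!E$. Proposition~\ref{prop:standard} gives an extension of $(p^!E,p^!L_0,p^!L_1)$. The zero section of $W$ is transverse to the anchors of $p^!L_0$ and $p^!L_1$, and restriction to it returns $(E,L_0,L_1)$. So we have also extended $(E,L_0,L_1)$. The submersion $P$ is the composite of the two bundle projections. \qed

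\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Assume (1). Apply Theorem~\ref{thm:main} with $L_0=TM$ and $L_1=L$. Then $\hat E=\TT_{P^*H}\hat M$ and $A_0=T\hat M$. The Dirac structure $A_1$ is complementary to $T\hat M$, so it is the graph of a $P^*H$-twisted Poisson structure. This gives (2), with $\hat H=P^*H$.

For the converse, apply Lemma~\ref{lem:necessary} to $T\hat M$ and the graph of the bivector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

Let $\eps:L^*\to E$ be a splitting, with isotropic image, of the projection $E\to L^*$. Consider $\delta=(L^*,\eps,0)$. Since $\eps^*\eps=0$, for $\ell\in L$ and $v\in L^*$ we have
\[ u_\delta(\ell,v,0)=(\ell+\eps v,\ v,\ -\eps^*\ell). \]
If this lies in $L\oplus L^*\oplus0$, then $\eps v\in L$ and $\eps^*\ell=0$. The first condition gives $v=0$. The second gives $\ell=0$, because $\eps^*$ is the identity on $L$. Thus $\delta$ separates $(L,L)$.

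By Proposition~\ref{prop:standard}, $p^!L$ has a complementary Dirac structure on a neighborhood $U$ of the zero section. Choose a fiber-preserving open embedding $h:L^*\to U$ which is the identity near the zero section. As $ph=p$, pulling back by $h$ gives a complementary Dirac structure over all of $L^*$.

The possible splittings $\eps$ form an affine space over $\Gamma(\wedge^2L)$. The last assertion therefore follows from Proposition~\ref{prop:moser}. \qed

\begin{cor}
Suppose that the Lie algebroid of a Lie groupoid $G\rightrightarrows M$ with simply connected source fibers is a Dirac structure $L$ in some Courant algebroid. Then $G$ is Morita equivalent to a Poisson groupoid whose Lie bialgebroid is that of Theorem~\ref{thm:double}.
\end{cor}

\begin{proof}
The pullback groupoid $L^*\times_MG\times_ML^*\rightrightarrows L^*$ is Morita equivalent to $G$ and has Lie algebroid $p^!L$. Its source fibers are vector bundles over those of $G$, so they are simply connected. By the theorem of Mackenzie and Xu \cite{MX}, a Lie bialgebroid structure on the Lie algebroid of such a groupoid integrates to a Poisson groupoid structure.
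\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:red}

Choose sections $e_1,\dots,e_r$ spanning $E$ at every point, and an embedding $f:M\to\RR^s$. Let $(a,y)$ be the coordinates on $\RR^n=\RR^r\times\RR^s$. We work in the product $\hat E=E\times\overline{\TT\RR^n}$.

Call a subbundle $I\subset\hat E|_\Sigma$, along a submanifold $\Sigma$, \emph{involutive} if the following hold: $I$ is isotropic; $\rho(I)\subset T\Sigma$; and the sections of $\hat E$ which lie in $I$ along $\Sigma$ are closed under the bracket. Automorphisms preserve this property.

Let $L$ be a Dirac structure of $E$ if there is one, and the zero subbundle otherwise. The subbundle
\[ I=L\times T\RR^r\times T^*_0\RR^s\qquad\text{along}\qquad\Sigma_0=M\times\RR^r\times\{0\} \]
is involutive. Indeed, the sections which lie in $I$ along $\Sigma_0$ are locally generated by the sections of $L$, the $\partial_{a^\alpha}$, the $dy^j$, and the sections $y^je$ with $e$ arbitrary. The claim follows from \eqref{leibniz}, because $\rho(I)y^j=0$ and $\DD y^j=-dy^j$ lies in $I$.

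Let $\phi'$ be the time-one flow of $\sum f^j\partial_{y^j}$. It covers $(x,a,y)\mapsto(x,a,y+f(x))$ and preserves the sections $\partial_{a^\alpha}$. Let $\phi$ be the time-one flow of $\sum a^\alpha e_\alpha$. It covers $(x,a,y)\mapsto(\psi_a(x),a,y)$, where $\psi_a$ is the time-one flow of $\sum a^\alpha\rho(e_\alpha)$. It is defined for $(x,a)$ in a neighborhood $U$ of $M\times\{0\}$. Thus $R=\phi\phi'(I)$ is involutive along
\[ \Sigma=\{(\psi_a(x),a,f(x))\mid(x,a)\in U\}. \]
The projection to $\RR^n$ maps $\Sigma$ diffeomorphically onto a submanifold $S$. Under this identification, the projection to $M$ becomes a surjective submersion $\pi:S\to M$.

At points where $a=0$, Lemma~\ref{lem:flow} gives
\[ \phi(\partial_{a^\alpha})=\partial_{a^\alpha}+e_\alpha-\tfrac12\sum_\beta\ip{e_\alpha}{e_\beta}\,\DD a^\beta. \]
The $E$-component of this vector is $e_\alpha$. So the projection $R\to E$ is fiberwise onto where $a=0$, and hence everywhere after shrinking $U$.

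Since $R$ is isotropic, an element of $R\cap E$ is orthogonal to the image of this projection, and so it vanishes. Therefore $R$ projects isomorphically onto a subbundle $C\subset\TT\RR^n|_S$. It is the graph of a fiberwise surjective map $q:C\to E$ covering $\pi$.

The isotropy of $R$ says that $q$ preserves the pairings. The inclusion $\rho(R)\subset T\Sigma$ says that $\rho(C)\subset TS$ and $\rho\, q=\pi_*\rho$. A section $s$ lifts $e$ exactly when $(e,s)$ lies in $R$ along $\Sigma$. As
\[ (e_1,s_1)\circ(e_2,s_2)=(e_1\circ e_2,\ s_1\circ s_2), \]
brackets of lifts are lifts of brackets. Hence $E$ is a reduction of $\TT\RR^n$.

If $L$ is a Dirac structure, then $R$ is Lagrangian. For $s\in C^\perp$ we have $(0,s)\in R^\perp=R$, so that $s\in C$. The reduction is then coisotropic. \qed

\subsection{Examples}

We first return to the setting of \cite{CSX}. For a regular Courant algebroid, $\GG=\ker\rho/(\ker\rho)^\perp$ is a bundle of quadratic Lie algebras.

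\begin{cor}\label{cor:regular}
Let $E$ be a regular Courant algebroid such that $\GG$ has a subbundle $\mathfrak l$ of Lagrangian subalgebras. Then the pullback of $E$ to some vector bundle is the double of a Lie bialgebroid, and $E$ is a coisotropic reduction of some $\TT\RR^n$.
\end{cor}

\begin{proof}
The projection $\ker\rho\to\GG$ preserves pairings and brackets. The preimage of $\mathfrak l$ is therefore a Dirac structure. Apply Theorems~\ref{thm:double} and~\ref{thm:reduction}.
\end{proof}

No condition is imposed on the \v{S}evera class, or on the characteristic class of \cite{CSX}.

\begin{ex}
In general the base must be enlarged. The Lagrangian subalgebras of $\mathfrak{su}(2)\oplus\overline{\mathfrak{su}(2)}$ are the graphs of the rotations of $\mathfrak{su}(2)\cong\RR^3$. Any two rotations agree on a line, so this Courant algebroid is not a double.
\end{ex}

\begin{ex}\label{ex:sphere}
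Let $M=S^2\times\RR/\pi\mathbb Z$, with coordinate $\theta$ on the second factor and the product metric. Let $J$ be the complex structure of $S^2$. Put
\[ L=\{\cos\theta\;v+\sin\theta\,(Jv)^\flat\mid v\in TS^2\}\oplus\RR\,d\theta\ \subset\ \TT M. \]
Where $\cos\theta\ne0$, this is the foliation by spheres, each carrying $\tan\theta$ times its area form. So $L$ is a Dirac structure on a dense open set, and hence everywhere.

With $E_\pm=\{w\pm w^\flat\}$, the automorphism of the pair $(TM,L)$ is $e^{-2\theta J}\oplus(-1)$. Write $TS^2\otimes\mathbb C=\lambda\oplus\bar\lambda$. Then $m(TM,L)$ is the product of $[\lambda]-[\bar\lambda]$ with a generator of $K^{-1}(S^1)$. Its Chern character integrates to $\pm4$ over $M$. By Corollary~\ref{cor:poisson}, $(M,L)$ is not a transversal submanifold of any Poisson manifold.
\end{ex}

\begin{ex}
Let $G$ be a compact simple Lie group with Lie algebra $\mathfrak g$. The class $[\Ad]\in K^{-1}(G)$ is nonzero, since the degree $3$ part of its Chern character is a nonzero multiple of the class of the Cartan $3$-form.

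In the left trivialization, the Cartan--Dirac structure of \cite{SW} consists of the vectors
\[ (\xi-\Ad_g^{-1}\xi)+\tfrac12(\xi+\Ad_g^{-1}\xi)^\flat,\qquad \xi\in\mathfrak g. \]
With $E_\pm=\{w\pm\frac12w^\flat\}$, its automorphism relative to $TG$ is $-\Ad_g^{-1}$, so its class is $-[\Ad]$. Hence it is not induced on a transversal submanifold of any twisted Poisson manifold.

Similarly, let $\gamma:M\to G$ be a smooth map, with $M$ compact, and let $E=\TT M\times(\mathfrak g\oplus\overline{\mathfrak g})$. As in Corollary~\ref{cor:regular}, the sums of $T^*M$ with the diagonal and with the graph of $\Ad_\gamma$ are Dirac structures. By Theorem~\ref{thm:main}, they are the restriction of a Manin triple if and only if $\gamma^*[\Ad]=0$. In degree $3$, the obstruction is the pullback of the Cartan class by $\gamma$. Classes of this form generate the intrinsic group in the example of \v{S}evera which closes \cite{CSX}.
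\end{ex}

\begin{thebibliography}{99}

\bibitem{ABM} A. Alekseev, H. Bursztyn and E. Meinrenken, \emph{Pure spinors on Lie groups}, Ast\'erisque 327 (2009).

\bibitem{AM1} A. Alekseev and E. Meinrenken, \emph{The non-commutative Weil algebra}, Invent. Math. 139 (2000).

\bibitem{AM2} A. Alekseev and E. Meinrenken, \emph{Dirac structures and Dixmier--Douady bundles}, Int. Math. Res. Not. (2012).

\bibitem{Atiyah} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. Oxford 17 (1966).

\bibitem{BH} D. Baraglia and P. Hekmati, \emph{Transitive Courant algebroids, string structures and T-duality}, Adv. Theor. Math. Phys. 19 (2015).

\bibitem{BBLM} F. Bischoff, H. Bursztyn, H. Lima and E. Meinrenken, \emph{Deformation spaces and normal forms around transversals}, Compos. Math. 156 (2020).

\bibitem{BCG} H. Bursztyn, G. R. Cavalcanti and M. Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007).

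\bibitem{CZ} A. S. Cattaneo and M. Zambon, \emph{Coisotropic embeddings in Poisson manifolds}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{CSX} Z. Chen, M. Sti\'enon and P. Xu, \emph{On regular Courant algebroids}, J. Symplectic Geom. 11 (2013).

\bibitem{Courant} T. Courant, \emph{Dirac manifolds}, Trans. Amer. Math. Soc. 319 (1990).

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations}, J. Symplectic Geom. 9 (2011).

\bibitem{FM} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac geometry}, Math. Z. 289 (2018).

\bibitem{Giroux} E. Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes}, C. R. Acad. Sci. Paris 306 (1988).

\bibitem{Gotay} M. J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).

\bibitem{GT} M. J. Gotay and G. M. Tuynman, \emph{$\RR^{2n}$ is a universal symplectic manifold for reduction}, Lett. Math. Phys. 18 (1989).

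\bibitem{Karoubi} M. Karoubi, \emph{$K$-theory: an introduction}, Springer, 1978.

\bibitem{Latour} F. Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).

\bibitem{LBM} D. Li-Bland and E. Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009).

\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997).

\bibitem{LX} Z.-J. Liu and P. Xu, \emph{Dirac structures and dynamical $r$-matrices}, Ann. Inst. Fourier 51 (2001).

\bibitem{MX} K. C. H. Mackenzie and P. Xu, \emph{Integration of Lie bialgebroids}, Topology 39 (2000).

\bibitem{Roy} D. Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson manifolds}, Lett. Math. Phys. 61 (2002).

\bibitem{Severa} P. \v{S}evera, \emph{Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265.

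\bibitem{SW} P. \v{S}evera and A. Weinstein, \emph{Poisson geometry with a $3$-form background}, Progr. Theoret. Phys. Suppl. 144 (2001).

\end{thebibliography}

\end{document}
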